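\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\renewenvironment{proof}[1][Proof]{\textbf{#1.} }
{\ \rule{0.5em}{0.5em}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{ques}{Question}

\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Singular points and separatrices of the Ricci flow]
{Singular points and separatrices of the Ricci flow on generalized Wallach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The normalized Ricci flow on a generalized Wallach space is a planar dynamical system with three parameters $a_1,a_2,a_3\in(0,1/2]$. Abiev, Arvanitoyeorgos, Nikonorov and Siasos found the types of its singular points for almost all parameters. We find the number and the types of the singular points for all positive $a_1,a_2,a_3$, and we determine where every separatrix starts and ends. Exactly fifteen separatrix diagrams occur, seven of them in the open cube $(0,1/2)^3$. As a consequence we describe the ancient solutions.

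\vspace{2mm} \noindent Key words and phrases:
Einstein metric, generalized Wallach space, Ricci flow, planar dynamical system, saddle connection, ancient solution, pencil of conics.
\end{abstract}

\maketitle

\section*{Introduction}

On a compact homogeneous space $G/H$ the normalized Ricci flow
$$
\frac{\partial}{\partial t}\mathbf{g}=-2\operatorname{Ric}_{\mathbf{g}}+\frac{2S_{\mathbf{g}}}{\dim G/H}\,\mathbf{g}
$$
of R.~Hamilton \cite{Ham} is a system of ODE's for invariant metrics. We study this system for generalized Wallach spaces. Here $G$ is compact semisimple, $\langle\cdot,\cdot\rangle$ is the negative of the Killing form, and the orthogonal complement of $\mathfrak{h}$ in $\mathfrak{g}$ is an orthogonal sum of three irreducible modules $\mathfrak{p}_i$ with $[\mathfrak{p}_i,\mathfrak{p}_i]\subset\mathfrak{h}$. We assume that the structure constant $[123]$ is nonzero, so that $a_i=[123]/\dim\mathfrak{p}_i\in(0,1/2]$ (\cite{Nik1}). Consider the metrics
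\begin{equation}\label{metric}
x_1\langle\cdot,\cdot\rangle|_{\mathfrak{p}_1}+x_2\langle\cdot,\cdot\rangle|_{\mathfrak{p}_2}+x_3\langle\cdot,\cdot\rangle|_{\mathfrak{p}_3},\qquad x_i>0.
\end{equation}
Throughout, $\{i,j,k\}=\{1,2,3\}$ and
$$
p_i=x_jx_k+a_i(x_i^2-x_j^2-x_k^2),\qquad
S=\sum_{i=1}^3\Bigl(\frac1{a_ix_i}-\frac{x_i}{x_jx_k}\Bigr).
$$
The principal Ricci curvatures of (\ref{metric}) are $p_i/(2x_1x_2x_3)$, and $S$ is a positive multiple of the scalar curvature. The flow becomes (\cite{AANS1}, \cite{Nik1})
\begin{equation}\label{flow}
\frac{dx_i}{dt}=x_i\left(\frac{S}{a_1^{-1}+a_2^{-1}+a_3^{-1}}-\frac{p_i}{x_1x_2x_3}\right),
\qquad x_1^{1/a_1}x_2^{1/a_2}x_3^{1/a_3}=1.
\end{equation}
This planar system is defined for all positive $a_i$. Its singular points correspond to Einstein metrics, and there are at most four of them (\cite{LNF}, see also \cite{BF}).

N.A.~Abiev, A.~Arvanitoyeorgos, Yu.G.~Nikonorov and P.~Siasos \cite{AANS1} showed that degenerate singular points occur on an algebraic surface $\Omega=\{Q=0\}$. Let $s_1,s_2,s_3$ be the elementary symmetric functions of the $a_i$ and put $\eps=2s_1-1$. Their polynomial $Q$ (\cite[Lemma 4]{AANS1}) can be rearranged as
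\begin{equation}\label{Q}
\begin{aligned}
-Q={}&\eps^4-8(2s_1^3-5s_1s_2+7s_3)\,\eps^3\\
&+16(13s_1^2s_2^2-4s_2^3-4s_1^3s_3-54s_1s_2s_3+33s_3^2)\,\eps^2\\
&+2^{10}(s_1s_2-s_3)(5s_1s_2s_3-7s_3^2-2s_2^3)\,\eps+2^{14}s_3^2(s_1s_2-s_3)^2 .
\end{aligned}
\end{equation}
Their main result \cite[Theorem 6]{AANS1} concerns the three components of $(0,1/2)^3\setminus\Omega$: two of them give a node and three saddles, and the third gives two saddles. The parameters on $\Omega$ and on the faces $a_k=1/2$ are the subject of five questions at the end of that paper.

The stability of the node was determined in \cite{AANS2}, and the number of components was established in \cite{Ab3} and \cite{BB}. Degenerate points are known to be semi-hyperbolic unless all $a_i=1/4$, and their types were studied for two equal parameters in \cite{AANS2}, \cite{Ab1}, \cite{Ab2}. For particular spaces, the number and the stability of the Einstein metrics are treated in \cite{CN} and \cite{LW}. Global properties of the flow were studied for $a_1=a_2=a_3$ in \cite{AN} and \cite{Ab4}, for flag manifolds (where $\eps=0$) in \cite{GMPSS}, and at infinity in \cite{Sta}.

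The aim of this work is to describe (\ref{flow}), locally and globally, for {\it all} positive parameters. Theorem \ref{local} gives the number and the types of the singular points, and answers the five questions of \cite{AANS1}. Theorem \ref{global} gives both ends of every separatrix. In particular, two saddles can be joined by an orbit only if the two smallest parameters are equal. To our knowledge this is new even for generic parameters. Corollary \ref{ancient} describes the ancient solutions. The proofs do not use the topology of $\Omega$, and all computations can be done by hand.

\section{The system on a closed triangle}

Following \cite{GMPSS}, we project the flow to a triangle. Let $\overline\Delta$ be the set of points $(x_1:x_2:x_3)\in\mathbb{RP}^2$ with nonnegative coordinates, and let $\Delta$ be its interior. The phase space of (\ref{flow}) projects diffeomorphically onto $\Delta$. After a positive change of time we get the system
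\begin{equation}\label{tri}
\frac{dx_i}{d\tau}=x_i(x_1p_1+x_2p_2+x_3p_3-p_i),\qquad x_1+x_2+x_3=1,
\end{equation}
which is defined on $\overline\Delta$ and preserves $\partial\Delta$. Denote by $V_i$ the vertex $x_j=x_k=0$, by $M_i$ the midpoint of the opposite side, and by $E$ the point $(1:1:1)$. Let $\Theta$ be the open triangle $M_1M_2M_3$, where the $x_i$ satisfy the strict triangle inequalities.

Put
$$
m=a_1+a_2,\quad n=a_1+a_3,\quad \alpha=a_2-a_1,\quad\beta=a_3-a_1 .
$$
In the chart $x=x_2/x_1$, $y=x_3/x_1$ the system is, up to a positive factor, $\dot x=xf$, $\dot y=yg$, where
\begin{equation}\label{fg}
\begin{aligned}
f&=(p_1-p_2)/x_1^2=(x-1)\bigl(y-m(x+1)\bigr)+\alpha y^2,\\
g&=(p_1-p_3)/x_1^2=(y-1)\bigl(x-n(y+1)\bigr)+\beta x^2 .
\end{aligned}
\end{equation}
We also need the functions $u=(x_2-x_1)/x_3$ and $w=(x_1+x_2)/x_3$. For $x_3=1$ the derivative of $u$ is a positive multiple of $x_1p_1-x_2p_2+up_3$. Substituting $x_1=(w-u)/2$ and $x_2=(w+u)/2$, we get, up to a positive factor,
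\begin{equation}\label{udot}
\dot u=-\eps uw^2+2\alpha(1-u^2)w+u\bigl(\eps+(1+2a_3)(1-u^2)\bigr).
\end{equation}

\begin{lem}\label{invariant}
(a) If $a_i<a_j$, then the orbits in $\Delta$ cross the median $x_i=x_j$ transversally, from $\{x_j<x_i\}$ to $\{x_j>x_i\}$. If $a_i=a_j$, then this median is invariant.

(b) The orbits cross the open sides of $\Theta$ transversally, inwards if $\eps>0$ and outwards if $\eps<0$. For $\eps=0$ these sides are invariant.
\end{lem}

\begin{proof}
We have $f(1,y)=\alpha y^2$. On the side $u=1$ we have $w>1$ and $\dot u=-\eps(w^2-1)$. The rest follows by permuting the indices.
\end{proof}

\section{Singular points as common points of two conics}

The singular points in $\Delta$ are the points of $\Delta$ lying on both conics $p_1=p_2$ and $p_1=p_3$. These conics have no common component. Indeed, if $a_1\ne a_2$, then they are distinct and the first one is nondegenerate. By symmetry it remains to consider $a_1=a_2=a_3$, where (\ref{fg}) gives four distinct lines. Hence the conics have four common points in $\mathbb{CP}^2$, counted with multiplicity. We call them {\it base points}.

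\begin{lem}\label{disc}
The four base points are distinct if and only if $Q\neq0$. If $Q>0$, then exactly two of them are real. If $Q<0$, then all or none of them are real.
\end{lem}

\begin{proof}
For $t_1+t_2+t_3=0$, half the Hessian determinant of the quadratic form $\sum t_ip_i$ is
$$
4\prod_{i=1}^3(a_it_i-a_jt_j-a_kt_k)-\eps t_1t_2t_3=q_0t_2^3+q_1t_2^2t_3+q_2t_2t_3^2+q_3t_3^3,
$$
where
$$
q_0=4m^2\alpha,\quad q_1=\eps-4m(2a_1n+\alpha\beta),\quad q_2=\eps-4n(2a_1m+\alpha\beta),\quad q_3=4n^2\beta .
$$
Expanding the discriminant $q_1^2q_2^2-4q_0q_2^3-4q_1^3q_3-27q_0^2q_3^2+18q_0q_1q_2q_3$ in powers of $\eps$ gives the right hand side of (\ref{Q}), that is, $-Q$.

By the classical theory of pencils of conics, the cubic has three distinct roots exactly when the base points are distinct. The roots then correspond to the three partitions of the base points into two pairs. Complex conjugation fixes all three partitions if four or none of the points are real, and interchanges two partitions otherwise.
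\end{proof}

For $\alpha\ge0$ the curve $f=0$ consists of the two branches
\begin{equation}\label{sigma}
x=\sigma_\pm(y)=\frac{y\pm\sqrt{(y-2m)^2+4m\alpha y^2}}{2m}.
\end{equation}
The function $\sigma_-$ is concave, and $\sigma_+$ is convex with $\sigma_+(0)=1$ and $\sigma_+'(0)=0$. Put $h_\pm(y)=g(\sigma_\pm(y),y)$. Note that $h_+(0)=2a_3-1$.

\begin{lem}\label{outer}
The real base points outside $\Delta$ are simple. There is exactly one of them for each $k$ with $a_k\ge1/2$, and there are no others.
\end{lem}

\begin{proof}
If a real base point has $x_k=0$, then $p_i=p_j$ gives $x_i^2=x_j^2$ and $p_i=0$, and then $p_k=0$ gives $x_ix_j>0$. So every real base point outside $\Delta$ has, for a unique $k$, a representative with $x_i,x_j>0\ge x_k$. We may take $k=3$ and $a_1\le a_2$.

For $y\le0$ we have $\sigma_-<0$, so we must count the zeros of $h_+$ on $(-\infty,0]$. There $x=\sigma_+(y)\ge1$ and $\sigma_+'\le0$. Differentiating $f=0$ we get
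$$
(2mx-y)\sigma_+'=x-1+2\alpha y\ge2my,
$$
hence $x\sigma_+'\ge y$. Since $g=n(1+x^2-y^2)-x(1-y+2a_1x)$, it follows that
$$
h_+'=2n(x\sigma_+'-y)-\sigma_+'\,(1-y+4a_1x)+x\ge1 .
$$
Thus there is one simple zero if $h_+(0)\ge0$, and none otherwise.
\end{proof}

\section{General facts on singular points and orbits}\label{general}

We have $x_i\,\partial S/\partial x_i=-p_i/(a_ix_1x_2x_3)$. Therefore (\ref{flow}) is the gradient flow of $S$ on the plane $\sum a_i^{-1}\log x_i=0$ with the metric $\sum a_i^{-1}(d\log x_i)^2$. So $S$ strictly increases along nonconstant orbits, and the eigenvalues at a singular point are real. The determinant and the trace of the linear part in the chart $(x,y)$ are
$$
\delta=xy(f_xg_y-f_yg_x),\qquad \rho=xf_x+yg_y .
$$
A simple base point in $\Delta$ is thus a hyperbolic saddle ($\delta<0$) or a hyperbolic node ($\delta>0$).

A singular point with $\delta=0\ne\rho$ is called {\it semi-hyperbolic}. In suitable affine coordinates the system is $\dot\xi=X$, $\dot\eta=Y$ with $dX(0)=0$ and $\lambda=Y_\eta(0)\neq0$. Along the curve $Y=0$ we have $X=\kappa\xi^r+O(\xi^{r+1})$, where $\kappa\ne0$ and $r$ is the multiplicity of the point. On a center manifold $\eta=\phi(\xi)$ we have $Y=\phi'X$, so the flow there is also $\dot\xi=\kappa\xi^r+O(\xi^{r+1})$. We use the following facts (\cite[Theorem 2.19]{DLA}).

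(i) If $r$ is odd and $\kappa\lambda<0$, then the point is a topological saddle.

(ii) If $r$ is even, then the point is a saddle-node. For $\lambda<0$ it has two stable separatrices, tangent to the eigenvector of $\lambda$. On one side of them there is an attracting parabolic sector. On the other side there are two hyperbolic sectors, divided by one unstable separatrix. We call such a saddle-node {\it stable}. For $\lambda>0$ time is reversed, and we call it {\it unstable}.

We say that an orbit {\it starts} (respectively, {\it ends}) at $P$ if it tends to $P$ as $\tau\to-\infty$ (respectively, $\tau\to+\infty$).

\begin{lem}\label{boundary}
(a) The singular points on $\partial\Delta$ are the $V_k$ and the $M_k$. Each $V_k$ is an unstable node, and $M_k$ is a stable node if $a_k<1/2$.

(b) If $a_k\ge1/2$, then no orbit in $\Delta$ ends at $M_k$ and exactly one starts there. If $a_i<a_j$, then this orbit lies in $\{x_j>x_i\}$.

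(c) Every orbit of (\ref{tri}) starts and ends at singular points.
\end{lem}

\begin{proof}
On the side $y=0$ we have $\dot x=mx(1-x^2)$. The eigenvalues are $m,n$ at $V_1=(0,0)$, and $-2m$, $2a_3-1$ at $M_3=(1,0)$. This gives (a), and the first claim of (b) for $a_3>1/2$. For $a_3=1/2$ we have $h_+'(0)=1$, so $M_3$ is a saddle-node with $\dot y=y^2+O(y^3)$ on a center manifold. Its hyperbolic sectors lie in $\Delta$, and the claim follows again.

If $\alpha>0$, then $f>0$ at the points near $M_3$ with $x\le1$, $y>0$. Suppose that the orbit starting at $M_3$ has a point with $x\le1$. By Lemma \ref{invariant}, at all sufficiently early times $x$ is less than $1$, hence increasing. This contradicts $x\to1$ as $\tau\to-\infty$.

For (c), recall that a limit set is compact, connected and invariant. Its points in $\Delta$ are singular, by the monotonicity of $S$, and hence isolated. So a limit set that meets $\Delta$ is a point. A limit set that contains one of the nodes $V_k$ is also a point. Any other limit set consists of midpoints, because the nonconstant orbits in $\partial\Delta$ start at vertices.
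\end{proof}

We write $X,X'\to P\to Y,Y'$ if the stable separatrices of $P$ start at $X$ and $X'$, and its unstable separatrices end at $Y$ and $Y'$.

\begin{lem}\label{jordan}
Let $P\in\Delta$ be a saddle, and let $X,X',Y,Y'$ be distinct points with $X',Y,Y'\in\partial\Delta$. Suppose that each stable separatrix of $P$ starts at $X$ or $X'$, and each unstable one ends at $Y$ or $Y'$. Suppose also that either $X\in\partial\Delta$, or $X$ lies outside a convex set $K$ containing the closures of the unstable separatrices. Then $X,X'\to P\to Y,Y'$. The same is true with time reversed.
\end{lem}

\begin{proof}
If two separatrices of the same kind have the same second endpoint $Z$, then their closures form a Jordan curve. This curve encloses a separatrix of the other kind, whose second endpoint lies in the convex hull of the curve. That hull is contained in $\Delta\cup\{Z\}$. This is impossible for $Y$, $Y'$ and $X'$, and the hypothesis excludes it for $X$.
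\end{proof}

\section{Two special cases}\label{special}

{\it The case $a_1=a_2=b\le a_3=c$.} The local results here are essentially known (cf.\ \cite{AANS2}, \cite{Ab1}). We give a short proof, since we need the positions of the points. As in \cite{AANS1}, put
$$
T=1-4b-2c+16b^2(b+c)=(1-4b)^2(1+2b)+2(c-b)(8b^2-1).
$$
Assume that $(b,c)\ne(1/4,1/4)$. Then $T\le0$ implies $b<c$ and $b<1/2$.

The conic $f=0$ consists of the median $x=1$ and the line $L$ given by $y=2b(x+1)$. We have
\begin{equation}\label{lines}
g(1,y)=-ny^2+y+2c-1,\qquad g|_L=n(1-4b^2)(x-1)^2-Tx .
\end{equation}
The discriminant $D_1=1-4n(1-2c)$ of $g(1,y)$ is positive. This is clear for $c\ge1/2$, and for $c<1/2$ we use $D_1=(1-4c)^2+4(c-b)(1-2c)$. Since $g(1,1)=c-b$, the roots $y_-<y_+$ satisfy $y_-\le1\le y_+$, with strict inequalities if $b<c$. Put $P_\pm=(1,y_\pm)$. Then $P_-\in\Delta$ if and only if $c<1/2$. Evaluating (\ref{lines}) at $(1,4b)$ gives
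\begin{equation}\label{Tprod}
T=n(4b-y_-)(4b-y_+).
\end{equation}

\begin{lem}\label{equal}
The singular points in $\Delta$ are as follows, where $P_-$ is omitted if $c\ge1/2$.

(a) If $T\le0$, they are the two saddles $P_\pm$. They are hyperbolic, except that for $T=0$ the point $(1,4b)$ is semi-hyperbolic of multiplicity $3$.

(b) If $T>0$ and $b<1/4$, then $c<1/2$. The point $P_-$ is an unstable node, $P_+$ is a saddle, and there is one saddle on $L$ on each side of the median.

(c) If $T>0$ and $b>1/4$, then $P_+$ is a stable node and $P_-$ is a saddle. For $b<1/2$ there is also one saddle on $L$ on each side of the median.

These cases are exhaustive, and in (b) and (c) all the points are hyperbolic.
\end{lem}

\begin{proof}
At $P_\pm$ the eigenvalue along the median is $yg_y$, which is negative at $P_+$ and positive at $P_-\in\Delta$. The other eigenvalue is $y_\pm-4b$. By (\ref{Tprod}), $T<0$ means $y_-<4b<y_+$, while $T>0$ means $4b<y_-\le1$ or $4b>y_+\ge1$. This gives the types of $P_\pm$ whenever $y_\pm\ne4b$.

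If $T=0$, then by (\ref{lines}), along the curve $g=0$ near $(1,4b)$,
$$
xf=-\frac{n(1-4b^2)}{g_y(1,4b)}(x-1)^3+O\bigl((x-1)^4\bigr).
$$
Here $\lambda=4b\,g_y(1,4b)$, so $\kappa\lambda<0$ and the point is a saddle.

By (\ref{lines}), $g|_L$ has positive roots $x\neq1$ exactly when $T>0$ and $b<1/2$. They are simple and mutually reciprocal, and at them $\delta=-xy(x-1)\frac{d}{dx}(g|_L)<0$.
\end{proof}

{\it The case $\eps\le0$.} Let $K_i=\{x_i\ge x_j+x_k\}$ be the closed triangle $V_iM_jM_k$.

\begin{lem}\label{small}
If $\eps\le0$, then the singular points in $\Delta$ are a hyperbolic unstable node in $\Theta$ and one hyperbolic saddle in each $K_i$.
\end{lem}

\begin{proof}
All the $M_k$ are stable nodes. The set $K_i\cap\Delta$ is connected and forward invariant, and it meets the disjoint open basins of $M_j$ and $M_k$. So it contains a point of neither basin. The orbit of this point ends at a singular point in $K_i\cap\Delta$.

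If $\eps<0$, then an orbit meeting $\Theta$ starts at a singular point in $\Theta$, by Lemmas \ref{invariant} and \ref{boundary}. If $\eps=0$, then the point $x_i=a_j+a_k$ of $\Theta$ is singular, since all $p_i$ equal $s_2+2s_3$ there.

We have found four distinct base points, so they are simple and there are no others. They depend continuously on the parameters in the connected set $\{\eps\le0\}$, hence their types are constant. For $a_1=a_2=a_3=1/6$ the types are given by Lemma \ref{equal}(b), with $P_-=E$.
\end{proof}

\section{On the sign of $\delta$ for $\eps>0$}

Put $b_i=2a_i$ and $c_i=(x_j^2+x_k^2-x_i^2)/(2x_jx_k)$. Then $p_i=x_jx_k(1-b_ic_i)$. So a point of $\Delta$ is singular if and only if, for some $\mu$,
\begin{equation}\label{mu}
1-b_ic_i=\mu x_i,\qquad i=1,2,3 .
\end{equation}
We will use the identity $x_i=x_jc_k+x_kc_j$.

\begin{lem}\label{inside}
If $\eps>0$, then all singular points in $\Delta$ lie in $\Theta$.
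\end{lem}

\begin{proof}
Suppose that $x_1\ge x_2+x_3$ at a singular point. Then $c_2,c_3\ge1$ and
$c_1+c_2c_3=(1-c_2^2)x_3/x_2\le0$.
From (\ref{mu}) and $x_1=x_2c_3+x_3c_2$ we get $1-b_1c_1=c_2+c_3-(b_2+b_3)c_2c_3$. Hence
$$
(b_1+b_2+b_3)c_2c_3\le c_2+c_3-1\le c_2c_3,
$$
which means that $\eps\le0$.
\end{proof}

If $\alpha>0$ and $y>0$, then $f(1,y)>0$. Therefore $\sigma_-<1<\sigma_+$, with $f_x>0$ on the branch $\sigma_-$ and $f_x<0$ on the branch $\sigma_+$. At a singular point on either branch
\begin{equation}\label{hprime}
\delta=xy\,f_x\,h_\pm'(y).
\end{equation}
The next lemma is the main step of the local classification. It assumes no inequality between $a_2$ and $a_3$.

\begin{lem}\label{saddle}
Let $\eps>0$, $a_1<a_2$ and $a_1<a_3$. If $a_3\ge1/2$, then there is no singular point in $\Delta$ with $x_3<x_1$. If $a_3<1/2$, then there is exactly one with $x_3<x_1<x_2$, and it is a hyperbolic saddle.
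\end{lem}

\begin{proof}
On $\Theta$ we may normalize $x_i=\sin\theta_i$, where the $\theta_i$ are the angles of the triangle with sides $x_i$. Then $c_i=\cos\theta_i$. At a singular point put $e_i=(b_i-c_i)/x_i$. By (\ref{mu}),
\begin{equation}\label{e}
b_i=c_i+e_ix_i,\qquad \mu=x_i-e_ic_i,\qquad e_i^2=\mu^2+b_i^2-1 .
\end{equation}
In particular, $|e_1|<|e_2|$ and $|e_1|<|e_3|$.

Let $x_3<x_1$. Then $|c_1|<c_3$, so $|e_1c_1|<|e_3|c_3$. As $e_3c_3-e_1c_1=x_3-x_1<0$, we get $e_3<0$. Now (\ref{e}) gives $b_3<1$, which is the first claim. It also gives $\mu>0$ and
\begin{equation}\label{e3}
-\mu<e_3<0 .
\end{equation}

Let moreover $x_1<x_2$. Then $c_1>0$, and $e_2x_2-e_1x_1=(b_2-b_1)+(c_1-c_2)>0$. Since $|e_1|x_1<|e_2|x_2$, it follows that $e_2>|e_1|$.

We now compute the sign of $\delta$. Up to a positive factor, $(f,g)$ equals $(\mu_1-\mu_2,\mu_1-\mu_3)$, where $\mu_i=(1-b_i\cos\theta_i)/\sin\theta_i$ depends only on $\theta_i$ and $\mu_i'=e_i/x_i$. The Jacobian of this pair with respect to $(\theta_2,\theta_3)$ is $\sum_{i<j}\mu_i'\mu_j'$. The Jacobian of $(\log x,\log y)$ with respect to $(\theta_2,\theta_3)$ is $\sum_{i<j}\cot\theta_i\cot\theta_j=1$. Hence $\delta$ has the sign of
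$$
D=(x_1e_2+x_2e_1)e_3+x_3e_1e_2 .
$$
If $e_1\ge0$, then $D\le e_2(x_1e_3+x_3e_1)<0$.

If $e_1<0$, then $\mu>x_1$ by (\ref{e}). Regard $D$ as an affine function of $e_3$. Its value at $e_3=0$ is negative. From $x_3=x_1c_2+x_2c_1$ and (\ref{e}) we get
$x_3e_1e_2=x_1e_1(x_2-\mu)+x_2e_2(x_1-\mu)$.
So its value at $e_3=-\mu$ is
$$
(e_1+e_2)\bigl(x_1x_2-\mu(x_1+x_2)\bigr)<0 .
$$
By (\ref{e3}), again $D<0$.

The singular points with $x_3<x_1<x_2$ correspond to the zeros of $h_+$ in $(0,1)$. By (\ref{hprime}), $h_+'>0$ at every such zero, so there is at most one. For $a_3<1/2$ there is one, because $h_+(0)<0$ and $h_+(1)=\beta\sigma_+(1)^2>0$.
\end{proof}

\section{Singular points for all positive parameters}

{\it From now on $0<a_1\le a_2\le a_3$, and $\nu$ is the number of indices $k$ with $a_k\ge1/2$.}

\begin{theorem}\label{local}
The singular points of the system (\ref{flow}) are exactly the following.

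1) If $Q>0$, there are $2-\nu$ hyperbolic saddles.

2) If $Q<0$, there are one hyperbolic node and $3-\nu$ hyperbolic saddles.

3) If $Q=0$ and $a_1<a_2$, there are one saddle-node and $2-\nu$ hyperbolic saddles.

4) If $Q=0$ and $a_1=a_2<a_3$, there are one semi-hyperbolic saddle and $1-\nu$ hyperbolic saddles.

5) If $Q=0$ and $a_1=a_2=a_3$, then all $a_i=1/4$ and there is one saddle with six hyperbolic sectors.

In cases 2) and 3) we have $a_1\ne1/4$. The node or the saddle-node is stable if $a_1>1/4$. It is unstable if $a_1<1/4$, and then $\nu=0$.
\end{theorem}

\begin{proof}
If all $a_i=1/4$, then $Q=0$ and the description in 5) is \cite[Theorem 2]{AANS1}. For the other triples with $a_1=a_2$ we count the real base points by Lemmas \ref{outer} and \ref{equal}. Lemma \ref{disc} then shows that $Q$ and $-T$ have the same sign, and the theorem follows from Lemma \ref{equal}. If $\eps\le0$, then $a_1\le1/6$, and the theorem follows from Lemmas \ref{disc} and \ref{small}.

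So let $\eps>0$ and $a_1<a_2$. By Lemma \ref{saddle}, the region $y<1<x$ contains a single singular point, a saddle $A$, if $a_3<1/2$, and none otherwise. In the latter case the index $3$ gives a simple real base point outside $\Delta$, by Lemma \ref{outer}. In the same way the index $2$ gives either a saddle $B$ in the region $x<1<y$ or a simple real base point outside $\Delta$.

Two base points remain. By Lemma \ref{disc} they are non-real if $Q>0$. Then $a_1<1/2$ by Lemma \ref{outer}, and we get 1). Otherwise they are real, and they coincide exactly when $Q=0$.

If $a_1\ge1/2$, then exactly one of them lies outside $\Delta$, and it is simple. So $Q<0$, and the other one is hyperbolic and is the only singular point in $\Delta$. By Lemma \ref{boundary} all orbits in $\Delta$ end there, hence it is a stable node.

If $a_1<1/2$, then both lie in $\Delta$. They are not on the lines $x=1$ and $y=1$, so each of them lies in one of the regions
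$$
R_-=\{0<x<1,\ 0<y<1\},\qquad R_+=\{x>1,\ y>1\}.
$$
At a singular point in $R_-$ we have $y>m(x+1)$ and $x>n(y+1)$ by (\ref{fg}). Thus
$$
x+y>2a_1(x+y+2)>4a_1(x+y),
$$
and $a_1<1/4$. Also $\nu=0$, by Lemma \ref{saddle}. At a singular point in $R_+$ with $x\le y$ the equation
$$
0=f=(x-1)\bigl(y-2a_1(x+1)\bigr)+\alpha(1+y^2-x^2)
$$
gives $y<2a_1(x+1)<4a_1y$, so $a_1>1/4$. For $y\le x$ we use $g$ instead. Consequently both points lie in $R_-$ and $a_1<1/4$, or both lie in $R_+$ and $a_1>1/4$.

At a singular point the derivative $f_x$, and by symmetry $g_y$, is positive in $R_-$ and negative in $R_+$. So $\rho>0$ in $R_-$ and $\rho<0$ in $R_+$. For $Q=0$ we obtain a semi-hyperbolic point of multiplicity $2$, which is a saddle-node of the stated kind.

For $Q<0$ both points lie on the same branch (\ref{sigma}). The arc between them stays in $R_\pm$ (for $R_-$ use the concavity of $\sigma_-$). So they correspond to consecutive simple zeros of $h_\pm$. By (\ref{hprime}), $\delta$ has opposite signs at them. One is a saddle and the other is a node, whose stability is given by the sign of $\rho$.
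\end{proof}

\begin{remark}\label{face}
The cubic in Lemma \ref{disc} gives $Q(b,b,c)=-(1+2c)D_1T^3$ for all $b,c$, with $D_1$ and $T$ as in Section \ref{special}. In particular, $Q(a,1/2,1/2)=(1+2a)^4(1-8a^2)$. So for the triples $(a,1/2,1/2)$ with $a<\sqrt2/4$ the system has no singular points at all. These triples do not come from generalized Wallach spaces.
\end{remark}

\section{Separatrices for all positive parameters}

In the following diagrams $A,B,C$ are saddles, and $N$ is the node or the saddle-node.
$$
\begin{array}{llll}
(\mathrm{I}) & V_1,V_2\to A\to M_3,M_1; & V_1,V_3\to B\to M_2,M_1. &\\[1mm]
(\mathrm{II}) & V_1,V_2\to A\to M_3,B; & A,V_3\to B\to M_2,M_1. &\\[1mm]
(\mathrm{III}_s) & V_1,V_2\to A\to M_3,N; & V_1,V_3\to B\to M_2,N; & V_2,V_3\to C\to M_1,N.\\[1mm]
(\mathrm{III}_u) & N,V_2\to A\to M_3,M_1; & N,V_3\to B\to M_2,M_1; & N,V_1\to C\to M_2,M_3.\\[1mm]
(\mathrm{IV}_s) & V_1,V_2\to A\to M_3,N; & V_1,V_3\to B\to M_2,N; & V_2,V_3\to N\to M_1.\\[1mm]
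(\mathrm{IV}_u) & N,V_2\to A\to M_3,M_1; & N,V_3\to B\to M_2,M_1; & V_1\to N\to M_2,M_3.\\[1mm]
(\mathrm{V}) & \multicolumn{3}{l}{V_1,V_2,V_3\to E\to M_1,M_2,M_3.}
\end{array}
$$
For $\nu>0$ they are read as follows. If $a_3\ge1/2$, then we put $A=M_3$, and the entry $V_1,V_2\to A\to M_3,X$ means only that the orbit in $\Delta$ starting at $M_3$ ends at $X$. We call this orbit the unstable separatrix of $A$. In the same way $B=M_2$ if $a_2\ge1/2$, and $C=M_1$ if $a_1\ge1/2$.

\begin{theorem}\label{global}
The separatrices of the system (\ref{tri}) in $\Delta$ are given by the diagram

$(\mathrm{I})$ if $Q>0$ and $a_1<a_2$;

$(\mathrm{II})$ if $Q\ge0$ and $a_1=a_2<a_3$;

$(\mathrm{III}_s)$ or $(\mathrm{III}_u)$ if $Q<0$;

$(\mathrm{IV}_s)$ or $(\mathrm{IV}_u)$ if $Q=0$ and $a_1<a_2$;

$(\mathrm{V})$ if $a_1=a_2=a_3=1/4$.

\noindent The subscript is $s$ for $a_1>1/4$ and $u$ for $a_1<1/4$.
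\end{theorem}

\begin{proof}
We use Lemma \ref{boundary} throughout, and the fact that no nonconstant orbit starts and ends at the same point of $\Delta$. If $a_1\ge1/2$, then all orbits in $\Delta$ end at $N$, which gives $(\mathrm{III}_s)$. So let $a_1<1/2$.

\smallskip
{\it The case $\eps\le0$.} The unstable separatrices of the saddle in $K_i$ stay in $K_i$, so they end at $M_j$ or $M_k$. In particular, no two saddles are joined. The orbits starting at $V_j$ or $V_k$ stay in $K_j$ or $K_k$, so the stable separatrices of this saddle start at $N$ or $V_i$. Lemma \ref{jordan} with $K=K_i$ gives $(\mathrm{III}_u)$.

\smallskip
{\it The case $a_1=a_2=a_3=a$.} The medians are invariant and cut $\overline\Delta$ into six triangles $EV_iM_j$. For $a=1/4$ we have $g(1,y)=-(y-1)^2/2$. So the segments $V_iE$ and $EM_i$ are the six separatrices, and we get $(\mathrm{V})$. For $a\ne1/4$ the singular points in each closed small triangle are $N=E$, $V_i$, $M_j$ and one saddle. If $a<1/4$, then the stable separatrices of the saddle lie on $EV_i$, and the unstable one inside the small triangle can only end at $M_j$. If $a>1/4$, then its unstable separatrices lie on $EM_j$, and the stable one can only start at $V_i$. We get $(\mathrm{III}_u)$ and $(\mathrm{III}_s)$ respectively.

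\smallskip
{\it The case $a_1=a_2<a_3$.} By (\ref{lines}) the flow on the invariant median is $M_3\leftarrow P_-\to P_+\leftarrow V_3$, where $P_-$ is read as $M_3$ if $a_3\ge1/2$. By symmetry it suffices to consider the invariant half $\{x_2>x_1\}$. Recall that $y_-<1<y_+$, and that orbits cross $y=1$ only upwards. We follow the cases of Lemma \ref{equal}.

In (a) put $A=P_-$ and $B=P_+$. In our half the unstable separatrix of $B$ stays in $y>1$, so it ends at $M_1$. The stable separatrix of $A$ stays in $y<1$, so it starts at $V_2$. This is $(\mathrm{II})$.

In (b) put $N=P_-$ and $B=P_+$. Let $A$ be the saddle in our half and $C$ its mirror image. Then $y(A)<1$, because $g|_L$ is negative at $(1,4b)$ and positive at $y=1$. As before, the unstable separatrix of $B$ ends at $M_1$. The stable separatrices of $A$ start at $N$ or $V_2$. Its unstable ones end at $M_1$ or $M_3$, since the stable separatrices of $B$ lie on the median. Lemma \ref{jordan} with $K=\{x_2>x_1\}\cup\{M_3\}$ gives $(\mathrm{III}_u)$.

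In (c) put $A=P_-$ and $N=P_+$. Let $C$ be the saddle in our half and $B$ its mirror image. Then $y(C)>4b>1$. As before, the stable separatrix of $A$ starts at $V_2$. The unstable separatrices of $C$ end at $N$ or $M_1$. Its stable ones start at $V_2$ or $V_3$, since the unstable separatrices of $A$ lie on the median. Lemma \ref{jordan} with $K=\{x_2>x_1\}\cup\{V_3\}$ gives $(\mathrm{III}_s)$.

\smallskip
{\it The case $\eps>0$, $a_1<a_2$.} Let $A$, $B$ and $R_\pm$ be as in the proof of Theorem \ref{local}. By Lemmas \ref{invariant} and \ref{boundary}(b), the unstable separatrices of $A$ lie in $\{x_2>x_1\}$ and the stable ones in $\{x_3<x_1\}$. The same holds for $B$ with the indices $2$ and $3$ interchanged. Hence no orbit in $\Delta$ joins $A$ and $B$. It follows that

\smallskip
$(*)$ the stable separatrices of $A$ can start only at $V_1$, at $V_2$ or in $R_-$, and the unstable ones can end only at $M_1$, at $M_3$ or in $R_+$.

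\smallskip
\noindent This statement, and each argument for $A$ below, applies to $B$ after interchanging $2$ and $3$. If $A=M_3$, then its separatrix cannot end at $M_3$, and Lemma \ref{jordan} is not needed.

For $Q>0$ there are no singular points in $R_\pm$, so $(*)$ and Lemma \ref{jordan} give $(\mathrm{I})$.

For $Q<0$ let $C$ be the saddle in $R_\pm$, and for $Q=0$ put $C=N$. We will confine two separatrices of $C$ to invariant quadrants, as in the theory of cooperative and competitive systems (cf.\ \cite{Smi}). The coordinates needed for this are different in the two subcases.

\smallskip
{\it The subcase $Q\le0$, $a_1>1/4$.} Here $C=(x_0,y_0)\in R_+$. For all $x,y>0$ we have
$$
f_y(x_0,y)=x_0-1+2\alpha y>0,\qquad g_x(x,y_0)=y_0-1+2\beta x>0 .
$$
So the quadrants $\{x>x_0,\,y<y_0\}$ and $\{x<x_0,\,y>y_0\}$ are backward invariant. The linear part at $C$ has positive off-diagonal entries, hence an eigenvector of its smaller eigenvalue has components of opposite signs. Therefore each of these quadrants contains one stable separatrix of $C$.

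The points $A$ and $C$ lie on the branch $x=\sigma_+(y)$, which increases for $y\ge0$. So $A$, and likewise $B$, lies in the box $[0,x_0)\times[0,y_0)$. Consequently the two stable separatrices of $C$ can start only at $V_2$ and $V_3$ respectively. They cut $\overline\Delta$ into two parts, one containing the box and the other containing $M_1$.

By $(*)$ the unstable separatrices of $A$ now end at $M_3$ or $N$. Lemma \ref{jordan} with $K=\{x_3\le x_1\}$ gives the entry for $A$, and similarly for $B$. In particular, the node $N$, or the parabolic sector of the saddle-node $N$, lies in the part containing the box. So the unstable separatrix of $C$ in the other part ends at $M_1$. For $Q<0$ the second unstable separatrix of $C$ stays in $R_+$, hence it ends at $N$. We get $(\mathrm{III}_s)$ and $(\mathrm{IV}_s)$.

\smallskip
{\it The subcase $Q\le0$, $a_1<1/4$.} Here $\nu=0$. The triangle $\Theta$ is forward invariant and contains all singular points of $\Delta$. The functions
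$$
u=\frac{x_2-x_1}{x_3},\qquad v=\frac{x_3-x_1}{x_2}
$$
map $\Theta$ diffeomorphically onto $(-1,1)^2$, with inverse $(1-uv:1+u:1+v)$. Since $C\in R_-$, its coordinates $u_0,v_0$ are negative.

For $u=u_0$ the right hand side of (\ref{udot}) is a quadratic polynomial in $w$ with positive leading coefficient and negative constant term. So it has a single positive root, which is simple and equals $w(C)$. Further, $w=2(1+u)/(1+v)-u$ satisfies $\partial w/\partial v<0$. Hence on the line $u=u_0$ the derivative $\dot u$ is $v_0-v$ times a smooth positive function. In the same way, on the line $v=v_0$ the derivative $\dot v$ is $u_0-u$ times a smooth positive function.

It follows that the quadrants $\{u>u_0,\,v<v_0\}$ and $\{u<u_0,\,v>v_0\}$ of $\Theta$ are forward invariant. The linear part at $C$ has negative off-diagonal entries, so an eigenvector of its larger eigenvalue has components of opposite signs. Therefore each of these quadrants contains one unstable separatrix of $C$.

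We claim that $A$ and $B$ lie in the quadrant $W=\{u>u_0,\,v>v_0\}$. The conic $p_1=p_2$ has the equation $u(mw-1)=\alpha$. On it
$$
\frac{2x_1}{x_3}=w-u=\frac1m+\frac{\alpha}{mu}-u ,
$$
and this function decreases for $u<0$. Both $B$ and $C$ have $u<0$, while $x_1/x_3<1$ at $B$ and $x_1/x_3>1$ at $C$. So $u(B)>u_0$. Also $v(B)>0>v_0$. The argument for $A$ is symmetric.

At $M_1$ we have $v=1$, and at $M_2$ we have $u=-1$. So the separatrix in $\{u>u_0,\,v<v_0\}$ can end only at $M_3$. Likewise the other one ends at $M_2$. They cut $\overline\Delta$ into two parts, one containing $V_1$ and the other containing $M_1$ and $W$.

By $(*)$ the stable separatrices of $A$ now start at $V_2$ or $N$. Lemma \ref{jordan} with $K=\{x_2\ge x_1\}$ gives the entry for $A$, and similarly for $B$. In particular, the node $N$, or the parabolic sector of the saddle-node $N$, lies in the part containing $W$. So the stable separatrix of $C$ in the other part starts at $V_1$. For $Q<0$ the second stable separatrix of $C$ lies in $R_-$, hence it starts at $N$. We get $(\mathrm{III}_u)$ and $(\mathrm{IV}_u)$.
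\end{proof}

\begin{remark}
If different values of $\nu$ are distinguished, then Theorems \ref{local} and \ref{global} allow fifteen diagrams. All of them occur in $(0,1/2]^3$, as one checks with Remark \ref{face}.

For $\nu=0$ there are seven. In the order of the list they occur at
$(\frac16,\frac14,\frac13)$, $(\frac14,\frac14,\frac13)$, $(\frac13,\frac13,\frac13)$, $(\frac16,\frac16,\frac16)$, $(\frac13,\frac5{12},\frac5{12})$, $(\frac16,\frac5{24},\frac5{24})$ and $(\frac14,\frac14,\frac14)$.

For $\nu=1$ there are four: $(\mathrm{II})$ at $(\frac14,\frac14,\frac12)$, and $(\mathrm{I})$, $(\mathrm{IV}_s)$, $(\mathrm{III}_s)$ on the segment $(a,\frac13,\frac12)$, $\frac14\le a\le\frac13$.

For $\nu=2$ there are three: $(\mathrm{I})$, $(\mathrm{IV}_s)$, $(\mathrm{III}_s)$ on the segment $(a,\frac12,\frac12)$, $0<a<\frac12$.

For $\nu=3$ there is only $(\mathrm{III}_s)$.
\end{remark}

We now return to the geometry. A solution of the unnormalized Ricci flow is {\it ancient} if it exists for all sufficiently negative times. See \cite{BLS} for the general theory of homogeneous ancient solutions.

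\begin{cor}\label{ancient}
On a generalized Wallach space with $[123]\ne0$, a Ricci flow of metrics (\ref{metric}) is ancient if and only if its orbit in $\Delta$ does not start at a vertex. Up to rescaling and time shift, the number of non-Einstein ancient solutions of this form is $4-\nu$ for $(\mathrm{I})$ and $(\mathrm{II})$, $6-\nu$ for $(\mathrm{III}_s)$, $5-\nu$ for $(\mathrm{IV}_s)$, and $3$ for $(\mathrm{V})$. For $(\mathrm{III}_u)$ and $(\mathrm{IV}_u)$ there is a continuum of them.
\end{cor}

\begin{proof}
The flow is $dx_i/dt=-p_i/(x_jx_k)$. It projects to (\ref{tri}), with $dt=x_1x_2x_3(x_1+x_2+x_3)^{-2}d\tau$. Near a vertex $S<0$, whereas an ancient solution on a compact manifold has nonnegative scalar curvature. So an orbit starting at a vertex is not ancient.

At a singular point in $\Delta$ we have $p_1=p_2=p_3>0$, because $c_i\le1/2$ for the largest $x_i$. If the orbit starts at such a point, then all $x_i$ grow as $\tau\to-\infty$ and their ratios converge. So $dt/d\tau$ is bounded below by a positive constant, and the solution is ancient.

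Suppose that the orbit starts at a midpoint, say at $M_3$, so that $a_3=1/2$. Near $M_3$ we have
$$
a_2p_1+a_1p_2=x_3(a_1x_1+a_2x_2-2a_1a_2x_3)>0 .
$$
So $x_1^{a_2}x_2^{a_1}$ grows as $\tau\to-\infty$, and $dt/d\tau\ge\mathrm{const}\cdot y$. Along this orbit $y\to0$ and $0<dy/d\tau\le\mathrm{const}\cdot y^2$. Hence $\int_{-\infty}y\,d\tau=\infty$, and the solution is ancient. The numbers are read from Theorem \ref{global}.
\end{proof}

For example, the space $SO(20)/\bigl(SO(5)\times SO(6)\times SO(9)\bigr)$ mentioned in \cite{AANS1} has parameters $(5/36,1/6,1/4)$ and $Q=0$. Its degenerate Einstein metric is an unstable saddle-node, and the diagram is $(\mathrm{IV}_u)$. The space with $\mathfrak{g}=\mathfrak{e}_8$ and $\mathfrak{h}=\mathfrak{so}(12)\oplus2\,\mathfrak{sp}(1)$ has parameters $(1/5,1/5,4/15)$ (\cite{Nik2}) and $T=-13/375$. Its two Einstein metrics are saddles joined by an orbit.

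\section*{Conclusion}

Theorem \ref{local} answers Questions 1--5 of \cite{AANS1}. On $\Omega$ the type of the degenerate point depends only on how many times the smallest parameter occurs. Case 4) is given by $a_1=a_2$ and $T=0$, which describes the three edges of $\Omega$ found in \cite{AANS1}, without their common point. In the open cube there are therefore exactly three singular points on $\Omega$ off the edges, two on the edges, and one at the common point. Each parameter equal to $1/2$ removes one hyperbolic saddle.

Theorem \ref{global} shows that $\Omega$ is not the whole bifurcation set in the open cube. The rest of this set consists of three planar pieces, where $Q>0$ and the two smallest parameters are equal. Off $\Omega$ and these pieces, all singular points of (\ref{tri}) are hyperbolic and there are no periodic orbits or saddle connections.

If some of the modules $\mathfrak{p}_i$ are isomorphic, then there are invariant metrics not of the form (\ref{metric}), and our results do not cover them.

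\begin{ques}
For such spaces, describe the orbits of the Ricci flow in the space of all invariant metrics.
\end{ques}

\end{document}
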